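\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}

\def\a{\alpha}
\def\ve{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Sharp bounds for the Dunkl kernel]
{Sharp bounds for the Dunkl kernel: complex reflection groups, complex multiplicities and complex arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to multiplicative constants, the maximum of the modulus of the Dunkl kernel over an orbit.
The result holds for every finite complex reflection group and every nonsingular complex multiplicity,
uniformly in both complex variables. For real groups we deduce that the bounds conjectured by Graczyk and Sawyer
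for the Bessel function and the invariant heat kernel hold whenever the weight is locally integrable,
including for negative multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

Let $V=\mathbb C^d$, with the Hermitian product $\ip xy$ linear in $x$. Let $G\subset U(V)$ be a finite group generated by
complex reflections, and let $S$ be the set of its reflections. For $s\in S$ choose $\a_s$ orthogonal to the mirror of $s$,
with $|\a_s|^2=2$, and write $\a_s(x)=\ip x{\a_s}$. A conjugation invariant function $k\colon S\to\mathbb C$, called a multiplicity,
defines the commuting Dunkl operators
$$
T_\xi f(x)=\partial_\xi f(x)+\sum_{s\in S}k_s\,\a_s(\xi)\,\frac{f(x)-f(s^{-1}x)}{\a_s(x)},\qquad \xi\in V,
$$
see \cite{DO}. One calls $k$ \emph{nonsingular} if the only polynomials annihilated by all $T_\xi$ are the constants. This excludes
a locally finite union of hyperplanes. For nonsingular $k$, the Dunkl kernel $E=E_k$ is defined by
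\begin{equation}\label{def}
T_\xi E(\cdot,y)=\ip\xi y\,E(\cdot,y),\qquad E(0,y)=1,\qquad \xi,y\in V.
\end{equation}
It is holomorphic in the first variable and antiholomorphic in the second. Closed formulas exist only in special cases.

This kernel replaces the exponential function in Dunkl analysis. For real groups it is the kernel of the Dunkl transform
\cite{D2,dJ}, and it determines the heat kernel. Its average
$$
J(x,y)=\frac1{|G|}\sum_{g\in G}E(x,gy)
$$
is the Bessel function of \cite{O}, which includes the spherical functions of Cartan motion groups and the
Harish-Chandra--Itzykson--Zuber integrals. A basic problem is to find the size of $E$ uniformly in both variables,
when $x$ and $y$ approach different mirrors at different rates.

We solve this problem for the orbit maximum $E^*(x,y)=\max_{g\in G}|E(x,gy)|$. Put
$$
\omega(x,y)=\prod_{s\in S}\big(1+|\a_s(x)\a_s(y)|\big)^{-\Re k_s},
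$$
$$
Z(x,y)=e^{\Re\ip xy}\,\omega(x,y),\qquad Z^*(x,y)=\max_{g\in G}Z(x,gy).
$$

\begin{bigthm}\label{thm:A}
Let $G$ be a finite complex reflection group and $k$ a nonsingular complex multiplicity. Then, for some $C=C(G,k)$,
$$
C^{-1}Z^*(x,y)\le E^*(x,y)\le C\,Z^*(x,y),\qquad x,y\in\mathbb C^d.
$$
\end{bigthm}

The maximum is needed in the lower bound, since $E$ has complex zeros already in rank one.
For real groups and real arguments we also get a lower bound for $J$. In that case we take the $\a_s$ to be the positive roots,
denote by $\mathcal C\subset\mathbb R^d$ the closed positive chamber, and let $w_k(x)=\prod_{s\in S}|\a_s(x)|^{2k_s}$.
The invariant heat kernel, with respect to $w_k(y)\,dy$ on $\mathcal C$, is
$$
H_t(x,y)=\frac{|G|}{c_k(2t)^{\gamma+d/2}}\,e^{-(|x|^2+|y|^2)/4t}\,J\Big(x,\frac y{2t}\Big),
$$
where $\gamma=\sum_{s}k_s$ and $c_k=\int_{\mathbb R^d}e^{-|z|^2/2}w_k(z)\,dz$.

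\begin{bigthm}\label{thm:B}
Let $G$ be a finite real reflection group, and let $k$ be a real multiplicity for which $w_k$ is locally integrable on $\mathbb R^d$.
Then $k$ is nonsingular and, uniformly in $x,y\in\mathcal C$ and $t>0$,
\begin{align*}
J(x,y)&\simeq e^{\ip xy}\prod_{s\in S}\big(1+\a_s(x)\a_s(y)\big)^{-k_s},\\
H_t(x,y)&\simeq t^{-d/2}\,e^{-|x-y|^2/4t}\prod_{s\in S}\big(t+\a_s(x)\a_s(y)\big)^{-k_s}.
\end{align*}
\end{bigthm}

For the symmetric group $S_n$, the hypothesis reads $k>-1/n$.

Outside rank one and its products, the earlier sharp results that we know of concern real groups and $k\ge0$.
For such $k$, Theorem \ref{thm:B} was conjectured by Graczyk and Sawyer \cite[Conjecture 18]{GS1}, who proved it in type $A$ \cite{GS2}.
Anker and Trojan \cite{AT} treated dihedral groups and real arguments. Their bounds describe each $E(x,gy)$ separately, which ours do not.
R\"osler and de Jeu \cite{RJ} found the asymptotics of $E$ away from the mirrors. Upper bounds that are uniform across the mirrors
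in one of the variables are due to Clerc \cite{Cl} for Cartan motion groups and to Langen \cite{La} for Dunkl kernels;
see also \cite{CLWW}. Li and Zhang \cite{LZ} obtained root-by-root upper bounds for Weyl alternants, which correspond to $k=1$.
For general nonsingular $k$, the known estimate is the exponential bound \eqref{crude} below, which loses an unspecified power;
see \cite[Lemma 3.1]{AD}.

In the setting of Theorem \ref{thm:A} there is no positive integral representation and no maximum principle to rely on.
We follow $E(\cdot,y)$ along a half-line $x+\tau\ve y$, $\tau\ge0$, where $\ve$ is a phase close to $1$.
At infinity the size of the kernel can be computed. After normalization, the kernel changes appreciably only near the
finitely many scales $\tau=|gy-y|^{-2}$, and at each of these it is modeled by the Dunkl kernel of a parabolic subgroup.
The argument uses compactness, so the constants are not explicit.

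Section \ref{sec:pre} collects the algebraic facts we need. The behavior of $E$ at infinity is found in Section \ref{sec:inf},
and Section \ref{sec:line} contains the estimates along half-lines. In Section \ref{sec:prof} we identify the limits at each scale.
Theorems \ref{thm:A} and \ref{thm:B} are proved in Sections \ref{sec:A} and \ref{sec:B}.

\section{Preliminaries}\label{sec:pre}

The notation $X\lesssim Y$ means $X\le CY$ with $C$ independent of the variables, and $X\simeq Y$ means that
$X\lesssim Y\lesssim X$. Constants may depend on $G$ and $k$. The neutral element of $G$ is $e$.
We call $y$ \emph{generic} if $gy\ne y$ for all $g\ne e$. Generic points form a connected dense open subset of $V$.

For $s\in S$ and $g\in G$ one has
\begin{equation}\label{geom}
|sy-y|\simeq|\a_s(y)|,\qquad \Re\ip y{gy-y}=-\tfrac12|gy-y|^2,\qquad |\ip y{gy-y}|\lesssim|gy-y|^2 .
\end{equation}
The last bound holds because the projection of $y$ on the range of $g-1$ has length $\lesssim|gy-y|$.

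\subsection*{The kernel}
Let $k$ be nonsingular. By \cite[Section 2]{DO} there is a degree preserving, $G$-equivariant operator $\mathcal V$ on polynomials with
$T_\xi\mathcal V=\mathcal V\partial_\xi$ and $\mathcal V1=1$. Thus $E(\cdot,y)=\sum_n\mathcal V(\ip\cdot y^n)/n!$ solves \eqref{def} formally.
Any power series $f$ with $T_\xi f=\ip\xi yf$ for all $\xi$ equals $f(0)E(\cdot,y)$, as one sees from the lowest homogeneous part of the
difference. Hence
$$
E(gx,gy)=E(x,y),\qquad E(\lambda x,y)=E(x,\bar\lambda y),\qquad g\in G,\quad\lambda\in\mathbb C,
$$
and $E(x,y)e^{-\ip xy}$ depends only on the projections of $x$ and $y$ on the span of the $\a_s$.

Following de Jeu \cite{dJ}, consider $F_g(t)=E(tx,gy)$. These functions satisfy
\begin{equation}\label{ray}
tF_g'=t\ip x{gy}F_g+\sum_{s\in S}k_s(F_{sg}-F_g),\qquad g\in G.
\end{equation}
So the Taylor coefficients of $F=(F_g)$ obey $\|F^{[n]}\|\le 2n^{-1}|x||y|\,\|F^{[n-1]}\|$ for large $n$.
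It follows that the series for $E$ converges everywhere and is holomorphic in $k$ on the nonsingular set.
Integrating \eqref{ray} from $t=1/(|x||y|)$ gives, locally uniformly in $k$,
\begin{equation}\label{crude}
E^*(x,y)\lesssim(1+|x||y|)^C\max_{g\in G}e^{\Re\ip x{gy}}.
\end{equation}
Since \eqref{ray} is linear and $F(0)\ne0$, we also have
\begin{equation}\label{nonzero}
E^*(x,y)>0,\qquad x,y\in V.
\end{equation}

Finally, $E$ is the reproducing kernel of the contravariant form of \cite[Section 2]{DO}.
The Hermitian symmetry of that form, proved there, gives
\begin{equation}\label{sym}
E_k(x,y)=\overline{E_{k'}(y,x)},\qquad k'_s=\overline{k_{s^{-1}}},
\end{equation}
where $k'$ is again nonsingular.

\subsection*{Parabolic subgroups}
Given a subspace $V_0\subset V$, let $S_0=\{s\in S:\a_s\in V_0\}$. The group $G_0$ generated by $S_0$ is called parabolic.
It fixes $V_0^\perp$ pointwise, and its set of reflections is $S_0$. We let $G_0$ act on $V$ and give it the multiplicity $k|_{S_0}$.
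The corresponding objects are written $T^0_\xi$, $E_0$, $J_0$, $\omega_0$, and so on.
The next fact is a simple case of the localization underlying \cite{BE}.

\begin{lemma}\label{lem:par}
If $k$ is nonsingular for $G$, then $k|_{S_0}$ is nonsingular for $G_0$.
\end{lemma}

\begin{proof}
Suppose that $p\ne0$ is homogeneous of positive degree and annihilated by all $T^0_\xi$. Then $p$ vanishes on $V_0^\perp$.
Choose $b\in V_0^\perp$ with $\a_s(b)\ne0$ for $s\notin S_0$, and let $\mathcal O$ be the ring of rational functions regular at $b$.
The functions $p\circ u$, $u\in G_0$, generate a proper ideal $\mathfrak a\subset\mathcal O$. By the product rule it is stable under the $T^0_\xi$.

Let $\mathfrak b$ be the space of polynomials $f$ such that $f\circ g\in\mathfrak a$ for all $g\in G$.
The operator $T_\xi-T_\xi^0$ is a combination of group elements with coefficients in $\mathcal O$.
Together with the equivariance of the $T_\xi$, this shows that $T_\xi\mathfrak b\subset\mathfrak b$.
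Now $\mathfrak b$ contains $\prod_g p\circ g$ but does not contain $1$. A nonzero element of $\mathfrak b$ of least degree is therefore nonconstant
and annihilated by all $T_\xi$, a contradiction.
\end{proof}

\section{Behavior at infinity}\label{sec:inf}

In Sections \ref{sec:inf}--\ref{sec:A} we assume that $k$ is nonsingular and that $G\neq\{e\}$. Let
$$
\Omega=\{(x,y)\in V\times V:\ \Re\ip x{y-gy}>0\ \text{ for all } g\ne e\}.
$$
This set is open and symmetric in $x$ and $y$, and its sections are convex. It is connected, since $(x,y)\in\Omega$ can be joined
by a segment to $(y,y)$, and $y$ is generic. Summing the defining inequalities over the powers of $s$, we find that
$\a_s(x)\overline{\a_s(y)}$ has positive real part on $\Omega$. Using principal branches, put
$$
U(x,y)=E(x,y)\,e^{-\ip xy}\prod_{s\in S}\big(\a_s(x)\overline{\a_s(y)}\big)^{k_s},\qquad (x,y)\in\Omega.
$$
For real groups, real arguments and $k\ge0$, the following limit was found in \cite{RJ}.

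\begin{proposition}\label{prop:inf}
There is a constant $\mathfrak c\ne0$ such that $U(tx,y)\to\mathfrak c$ as $t\to+\infty$, locally uniformly in $(x,y)\in\Omega$.
\end{proposition}

\begin{proof}
Let $u_g(t)=t^\gamma e^{-t\ip xy}E(tx,gy)$, where $\gamma=\sum_sk_s$, and let $\nu=\max_{g\ne e}|u_g|$. By \eqref{ray},
$$
u_g'=-\ip x{y-gy}\,u_g+\frac1t\sum_{s}k_su_{sg}.
$$
For $(x,y)$ in a compact subset of $\Omega$ there are thus $\delta,A,t_0>0$, with $A/t_0\le\delta$, such that
\begin{equation}\label{ineq}
\nu'\le-3\delta\nu+A|u_e|/t,\qquad |u_e'|\le A\nu/t\qquad\text{for a.e. } t\ge t_0.
\end{equation}
Let $B(t)=1+\sup_{[t_0,t]}|u_e|$. The first inequality gives $\nu\lesssim B/t$, and then the second gives $|u_e'|\lesssim B/t^2$.
By Gronwall's lemma $B$ is bounded. Hence $\nu=O(1/t)$ and $u_e$ converges uniformly.

So $U(tx,y)$ has a locally uniform limit $\mathfrak c(x,y)$. By \eqref{def},
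$$
\partial_\xi\big[U(tx,y)\big]=\prod_{s}\big(\a_s(x)\overline{\a_s(y)}\big)^{k_s}\sum_sk_s\frac{\a_s(\xi)}{\a_s(x)}\,u_s(t)\longrightarrow0,
$$
the derivative being taken in $x$. Thus $\mathfrak c$ is locally independent of $x$, and by \eqref{sym} also of $y$.
Since $\Omega$ is connected, $\mathfrak c$ is constant.

Suppose that $\mathfrak c=0$. We claim that $|u_e|\le\nu$ on $[t_0,\infty)$. Otherwise $r=\nu/|u_e|$ is less than $1$ at some point.
As long as $r\le1$, \eqref{ineq} gives $r'\le-3\delta r+2A/t$ and $|u_e'/u_e|\le Ar/t$.
So $r$ stays below $1$, $r=O(1/t)$, and $\log|u_e|$ has a finite limit. This contradicts $\mathfrak c=0$ and proves the claim.
It follows that $\nu'\le-2\delta\nu$, so all $u_g$ are $O(e^{-2\delta t})$.

Fix a generic $y$ with $|y|=1$. We apply this decay for unit vectors $x$ near the orbit $Gy$, noting that $E^*$ is $G$-invariant in $x$.
For the remaining unit vectors we use \eqref{crude}. The result is
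$$
|E(x,y)|\lesssim e^{\sigma|x|},\qquad x\in V,
$$
for some $0<\sigma<1$. Give polynomials the Fischer norm, in which the monomials $x^\beta$ are orthogonal with $\|x^\beta\|^2=\beta!$.
This norm is unitarily invariant. By Cauchy's estimate, the part $f_n$ of $E(\cdot,y)$ of degree $n$ satisfies
$$
\|f_n\|\le\sqrt{(n+d-1)!}\,\sup_{|x|=1}|f_n(x)|\lesssim n^C\sigma^n/\sqrt{n!}\,.
$$
On homogeneous polynomials of degree $j$, the operator $\partial_y$ has norm at most $\sqrt j$.
Each difference quotient in $T_y$ has norm at most $\sqrt2$, as is seen in coordinates diagonalizing $s$. Consequently
$$
1=T_y^nf_n\le\|f_n\|\prod_{j=1}^n(\sqrt j+C)\lesssim n^Ce^{2C\sqrt n}\sigma^n,
$$
which is false for large $n$.
\end{proof}

In particular, for each compact $K\subset\Omega$ there is $t_K$ such that
\begin{equation}\label{far}
|E(tx,y)|\simeq Z(tx,y),\qquad (x,y)\in K,\quad t\ge t_K,
\end{equation}
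with comparison constants that do not depend on $K$.

\section{Estimates along half-lines}\label{sec:line}

\subsection*{The half-line and the weight}
By \eqref{geom} we can fix $\varphi_0>0$ so that, for $\ve=e^{i\varphi}$ with $|\varphi|\le\varphi_0$,
\begin{equation}\label{damp}
\Re\ip{\ve y}{gy-y}\le-\tfrac14|gy-y|^2,\qquad y\in V,\quad g\in G.
\end{equation}
Given $x,y$ and such an $\ve$, write
$$
x_\tau=x+\tau\ve y,\qquad a_s=|\a_s(y)|,\qquad b_s=|\a_s(x)|.
$$
We call $\ve$ \emph{admissible} for $(x,y)$ if
\begin{equation}\label{adm}
|\a_s(x_\tau)|\ge c_0(b_s+\tau a_s),\qquad \tau\ge0,\quad s\in S.
\end{equation}
For each $s$ this only requires $\varphi$ to stay away from one value modulo $2\pi$. We may therefore fix $c_0=c_0(G)\in(0,1]$ so small
that, for any $x$ and $y$, some $\ve$ is admissible for all the pairs $(x,gy)$ simultaneously.

For admissible $\ve$ define
$$
\Gamma(\tau)=\exp\bigg(-\sum_{s:\ \tau a_s^2>1}k_s\int_{a_s^{-2}}^\tau\frac{\ve\,\a_s(y)}{\a_s(x_r)}\,dr\bigg).
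$$
The integrals are increments of $\log\a_s(x_r)$ along segments, so their imaginary parts lie in $[-\pi,\pi]$. By \eqref{adm},
\begin{equation}\label{Gam}
|\Gamma(\tau)|\simeq\prod_{s\in S}q_s^{-\Re k_s},\qquad q_s=\frac{1+a_sb_s+\tau a_s^2}{1+a_sb_s}.
\end{equation}

\begin{lemma}\label{lem:w}
Fix $L>0$. Let $\ve$ be admissible for $(x,y)$, and let $g\in G$, $|\zeta|\le L\sqrt\tau$ and $D=1+\sqrt\tau\,|gy-y|$. Then
$$
D^{-C}\lesssim\frac{\omega(x_\tau+\zeta,gy)}{\omega(x,gy)\,|\Gamma(\tau)|}\lesssim D^C.
$$
\end{lemma}

\begin{proof}
Fix $s$ and let $a'=|\a_s(gy)|$, so that $\sqrt\tau\,|a'-a_s|\le\sqrt2D$. By \eqref{Gam} it suffices to compare $q_s$ with
$$
q'=\frac{1+a'|\a_s(x_\tau+\zeta)|}{1+a'b_s}.
$$
Let $L'$ be large, depending on $L$. If $\sqrt\tau a_s\ge L'D$, then $a'\simeq a_s$ and $|\a_s(x_\tau+\zeta)|\simeq b_s+\tau a_s$, whence $q'\simeq q_s$.
Otherwise $\tau a_s^2\lesssim D^2$ and $a'|\a_s(\tau\ve y+\zeta)|\lesssim D^2$. Then both $q_s$ and $q'$ lie between constant multiples of $D^{-2}$ and $D^2$.
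\end{proof}

\subsection*{The normalized kernel}
A \emph{test sequence} consists of points $x_n$, generic points $y_n$, admissible $\ve_n$, and numbers $M_n,\tau_n>0$ such that
$\tau_n|gy_n-y_n|^2\to\infty$ for all $g\ne e$, and
\begin{equation}\label{apriori}
E^*(z,y_n)\le M_nZ^*(z,y_n)\qquad\text{for } |z|\le|x_n|+2\tau_n|y_n|.
\end{equation}
We usually drop the index $n$, except in $\tau_n$. Define
$$
h_g(\tau,\zeta)=\frac{E(x_\tau+\zeta,gy)\,e^{-\ip{\tau\ve y+\zeta}y}}{M\,Z^*(x,y)\,\Gamma(\tau)},\qquad
\delta_sh_g=\frac{h_g-h_{sg}}{\a_s(x_\tau+\zeta)}.
$$
Both functions are entire in $\zeta\in V$. Lemma \ref{lem:w} gives
\begin{equation}\label{size}
|h_g(\tau,0)|\simeq\frac{|E(x_\tau,gy)|}{Z(x_\tau,y)}\cdot\frac{Z(x,y)}{M\,Z^*(x,y)}.
\end{equation}
With $\partial_\xi$ acting in $\zeta$, we obtain from \eqref{def}
\begin{align}
\partial_\xi h_g&=\ip\xi{gy-y}h_g-\sum_sk_s\a_s(\xi)\,\delta_sh_g,\label{dz}\\
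\partial_\tau h_g&=\partial_{\ve y}h_g-(\Gamma'/\Gamma)\,h_g\notag\\
&=\ip{\ve y}{gy-y}h_g-\sum_sk_s\,\ve\a_s(y)\Big[\delta_sh_g-\mathbf 1_{\{\tau a_s^2>1\}}\frac{h_g}{\a_s(x_\tau)}\Big].\label{dt}
\end{align}
Derivatives in $\tau$ are understood away from the finitely many points $a_s^{-2}$. Put
$$
\theta(\tau)=\sum_{g\ne e}\min\Big(\sqrt\tau\,|gy-y|,\ \frac1{\sqrt\tau\,|gy-y|}\Big).
$$

\begin{lemma}\label{lem:h}
Fix $L>0$ and a test sequence. For large $n$, $0<\tau\le\tau_n$ and $|\zeta|\le L\sqrt\tau$,
\begin{equation}\label{hb}
|h_g(\tau,\zeta)|\lesssim\frac1{1+\sqrt\tau\,|gy-y|},\qquad|\delta_sh_g(\tau,\zeta)|\lesssim\frac1{\sqrt\tau}.
\end{equation}
If moreover $\sqrt\tau\,|gy-y|\le1$, then
\begin{equation}\label{slow}
|\tau\,\partial_\tau h_g(\tau,0)|\lesssim\theta(\tau).
\end{equation}
\end{lemma}

\begin{proof}
Let first $|\zeta|\le(L+3)\sqrt\tau$. Since $\tau_n|y|^2\to\infty$, the bound \eqref{apriori} applies to $z=x_\tau+\zeta$ for large $n$.
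Combining it with \eqref{damp} and Lemma \ref{lem:w}, we get
$$
|h_g(\tau,\zeta)|\lesssim\sup_{r\ge0}\,(1+r)^Ce^{-r^2/4+(L+3)r}\lesssim1.
$$

Now let $|\zeta|\le L\sqrt\tau$. Cauchy's estimate gives $|\partial_\xi h_g|\lesssim|\xi|/\sqrt\tau$.
In the complex line $\zeta+\mathbb C\a_s$, consider the circles centered at $\zeta$ of radii $\sqrt\tau$ and $3\sqrt\tau$.
On one of them $|\a_s(x_\tau+\cdot)|\ge\sqrt\tau$, and the maximum principle yields the second bound in \eqref{hb}.
Taking $\xi$ parallel to $gy-y$ in \eqref{dz}, we then find $|gy-y|\,|h_g|\lesssim1/\sqrt\tau$. This proves \eqref{hb}.

For \eqref{slow}, multiply \eqref{dt} by $\tau$ and put $\zeta=0$. The first term is $O(\tau|gy-y|^2)$, by \eqref{geom}.
A term with $\tau a_s^2\le1$ is $O(\sqrt\tau a_s)$. If $\tau a_s^2>1$, the bracket equals $-h_{sg}/\a_s(x_\tau)$.
By \eqref{adm} and \eqref{hb}, such a term is at most a constant times
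$$
\frac1{1+\sqrt\tau\,|sgy-y|}\le\frac1{\sqrt\tau\,|sy-y|}.
$$
Since $a_s\simeq|sy-y|$, all these quantities are $O(\theta(\tau))$.
\end{proof}

\section{Preparations for the proof of Theorem \ref{thm:A}}\label{sec:prof}

Consider a test sequence. We pass to subsequences freely. Thus we may select among the sequences $|gy_n-y_n|^{-2}$, $g\neq e$, certain
\emph{scales} $t^1_n,\dots,t^m_n$, so that $t^{j+1}_n/t^j_n\to\infty$ and each $|gy_n-y_n|^{-2}$ is comparable to one of them.
We shall study the \emph{profiles}
$$
p^j_g(\tau,\zeta)=\lim_{n\to\infty}h_g\big(t_n^j\tau,\sqrt{t_n^j}\,\zeta\big),\qquad\tau>0,\quad\zeta\in V.
$$

\subsection*{The profiles at one scale}
Fix $j$. Replacing $(x,y)$ by $(x/\sqrt t,\sqrt t\,y)$ changes $h_g(\tau,\zeta)$ into $h_g(t\tau,\sqrt t\,\zeta)$.
When working at the scale $t^j_n$, we may and shall therefore assume that $t_n^j=1$, and we omit $j$.

We can arrange that $\ve_n$ converges, to a limit again called $\ve$, and that each of the sequences $\a_s(x_n)$, $\a_s(y_n)$, $gy_n-y_n$
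either converges or tends to infinity. Let $S_0$ be the set of $s$ for which both $\a_s(x_n)$ and $\a_s(y_n)$ converge,
and let $V_0$ be the span of the corresponding $\a_s$. Then $S_0=\{s:\a_s\in V_0\}$, so $S_0$ generates a parabolic subgroup $G_0$.

The projections of $x_n$ and $y_n$ on $V_0$ converge to points $x^0$ and $y^0$. The phase $\ve$ is admissible for $(x^0,y^0)$ relative to $G_0$.
Let $x^0_\tau=x^0+\tau\ve y^0$, and let $\Gamma_0$ be the corresponding function $\Gamma$.

\begin{lemma}\label{lem:prof}
Along a subsequence, all the limits $p_g$ exist locally uniformly on $(0,\infty)\times V$.
If $gy_n-uy_n\to0$ for some $u\in G_0$, then there is a constant $\kappa_g$ such that
\begin{equation}\label{model}
p_{vg}(\tau,\zeta)=\kappa_g\,E_0(x^0_\tau+\zeta,vuy^0)\,\frac{e^{-\ip{x^0_\tau+\zeta}{y^0}}}{\Gamma_0(\tau)},\qquad v\in G_0.
\end{equation}
In particular, this holds for $g=u=e$.
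\end{lemma}

\begin{proof}
Let $(\tau,\zeta)$ stay in a compact set. If $|gy-y|\to\infty$, then $p_g=0$ by \eqref{hb}. So assume that $gy-y$ converges.

For $s\notin S_0$, \eqref{adm} gives $|\a_s(x_\tau+\zeta)|\simeq|\a_s(x_\tau)|\simeq a_s+b_s\to\infty$.
Hence the term of index $s$ in \eqref{dz} tends to $0$. The same is true in \eqref{dt}. This is clear if $a_s$ is bounded.
If $a_s\to\infty$, then $h_{sg}\to0$, and that term equals
$$
k_s\,\ve\a_s(y)\bigg[\frac{h_{sg}}{\a_s(x_\tau+\zeta)}+\frac{\a_s(\zeta)\,h_g}{\a_s(x_\tau)\,\a_s(x_\tau+\zeta)}\bigg]=o(1).
$$
The remaining terms in \eqref{dz} and \eqref{dt} are bounded, by \eqref{geom} and \eqref{hb}.
The Arzel\`a--Ascoli theorem now provides the limits.

Assume that $gy-uy\to0$ with $u\in G_0$. Then $gy-y\to uy^0-y^0$. Since $uy-y$ is bounded, \eqref{geom} gives
$$
\ip y{gy-uy}=\ip y{u^{-1}gy-y}+o(1)=o(1).
$$
Therefore $\ip y{gy-y}\to\ip{y^0}{uy^0-y^0}$. Passing to the limit in \eqref{dz} and in the integrated form of \eqref{dt}, we obtain
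\begin{align*}
\partial_\xi p_g&=\ip\xi{uy^0-y^0}\,p_g-\sum_{s\in S_0}k_s\a_s(\xi)\frac{p_g-p_{sg}}{\a_s(x^0_\tau+\zeta)},\\
\partial_\tau p_g&=\partial_{\ve y^0}p_g-(\Gamma_0'/\Gamma_0)\,p_g.
\end{align*}
By the second equation,
$$
P_g(z)=\Gamma_0(\tau)\,p_g(\tau,z-x^0_\tau)\,e^{\ip z{y^0}}
$$
does not depend on $\tau$. The same applies to $P_{vg}$, $v\in G_0$.

Let $x'$ and $y'$ be the projections of $x_\tau$ and $y$ on $V_0^\perp$. Then $P_{vg}(z)$ is a limit of multiples of
$E(x'+z,vgy)e^{-\ip z{y'}}$, with factors independent of $v$ and $z$. As $G_0$ fixes $x'$ and $y'$, it follows that $P_{vg}(z)=P_g(v^{-1}z)$.
The first equation thus reads $T^0_\xi P_g=\ip\xi{uy^0}P_g$.
By Lemma \ref{lem:par} we conclude that $P_g=P_g(0)E_0(\cdot,uy^0)$, which gives \eqref{model}.
\end{proof}

\subsection*{Passing between scales}
We may assume that the bounded sequences $h_g(0,0)$ and $h_g(\tau_n,0)$ converge.

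\begin{lemma}\label{lem:match}
The function $p^j_g(\cdot,0)$ has limits $p_g^j(0)$ and $p_g^j(\infty)$ at $0$ and $\infty$. They satisfy
$$
p^1_g(0)=\lim_nh_g(0,0),\qquad p^j_g(\infty)=p^{j+1}_g(0)\quad(1\le j<m),\qquad p^m_g(\infty)=\lim_nh_g(\tau_n,0).
$$
\end{lemma}

\begin{proof}
Let $\Lambda$ be large, and let $I$ be one of the intervals $[0,t_n^1/\Lambda]$, $[\Lambda t_n^j,t_n^{j+1}/\Lambda]$, $[\Lambda t_n^m,\tau_n]$.
For each $g$, either $\sqrt\tau|gy-y|\gtrsim\Lambda^{1/2}$ throughout $I$, or $\sqrt\tau|gy-y|\lesssim\Lambda^{-1/2}$ throughout $I$.
Hence $\int_I\theta(\tau)\,d\tau/\tau\lesssim\Lambda^{-1/2}$.
Using \eqref{hb} in the first case and \eqref{slow} in the second, we see that the oscillation of $h_g(\cdot,0)$ on $I$ is $O(\Lambda^{-1/2})$.
Now let $n\to\infty$ and then $\Lambda\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

For the trivial group $E(x,y)=e^{\ip xy}$. We argue by induction on $|G|$. In view of Lemma \ref{lem:par}, we may thus assume the theorem
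for all proper parabolic subgroups. By continuity it is enough to consider generic $y$.

\subsection*{STEP 1: Propagation towards infinity}
We prove the following claim.

\medskip
\noindent\emph{If a test sequence satisfies $M_n\to\infty$ and $|h_e(0,0)|\gtrsim1$, then $h_e(\tau_n,0)\not\to0$.}
\medskip

By Lemma \ref{lem:match} it suffices to show, at each scale, that $p_e(0)\ne0$ implies $p_e(\infty)\ne0$.
So let $p_e(0)\neq0$. Then $\kappa_e\ne0$ in \eqref{model}.

Suppose that $G_0=G$. The ratio $|E(x_\tau,y)|/Z(x_\tau,y)$ depends only on the projections of $x_\tau$ and $y$ on $V_0$,
and these are bounded for fixed $\tau$. Since $M_n\to\infty$, \eqref{size} would give $p_e(\cdot,0)=0$. Hence $G_0\ne G$.

We apply \eqref{model}, the inductive hypothesis, and Lemma \ref{lem:w} for $G_0$. This gives, uniformly in $\tau>0$,
$$
\max_{v\in G_0}|p_v(\tau,0)|\gtrsim\frac{\omega_0(x^0_\tau,y^0)}{|\Gamma_0(\tau)|}\simeq\omega_0(x^0,y^0)>0.
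$$
If $vy^0\ne y^0$, then $p_v(\infty)=0$ by \eqref{hb}. If $vy^0=y^0$, then $p_v=p_e$ by \eqref{model}. Thus $p_e(\infty)\ne0$.

\subsection*{STEP 2: The upper bound for fixed $y$}
We show that, for generic $y$,
$$
M(y)=\sup_{x\in V}\frac{E^*(x,y)}{Z^*(x,y)}<\infty.
$$
Let $N(r)$ be the supremum of this ratio over $|x|\le r$, and suppose that $N(r)\to\infty$.
By \eqref{damp} we can choose $\Lambda$ so large that the pairs $(e^{i\varphi}gy+\xi,\,gy)$ with $|\varphi|\le\varphi_0$, $|\xi|\le1/\Lambda$ and $g\in G$
form a compact subset of $\Omega$. Put $\Lambda'=1+2\Lambda|y|$.
By \eqref{crude}, $N$ grows at most polynomially. Hence there are $r_n\to\infty$ with $N(\Lambda'r_n)\lesssim N(r_n)$.

Let $N(r_n)$ be attained at $x_n$. After passing to a subsequence and replacing $y$ by a point of its orbit, we have
$|E(x_n,y)|=N(r_n)Z^*(x_n,y)$. Take $y_n=y$, admissible $\ve_n$, $\tau_n=\Lambda r_n$ and $M_n=N(\Lambda'r_n)$.
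This is a test sequence with $M_n\to\infty$ and $|h_e(0,0)|\gtrsim1$.
But $x_{\tau_n}=\tau_n(\ve_ny+x_n/\tau_n)$, so \eqref{far} and \eqref{size} give $|h_e(\tau_n,0)|\lesssim1/M_n$. This contradicts Step 1.

\subsection*{STEP 3: The uniform upper bound}
Suppose that $M_n=M(y_n)\to\infty$ for some generic $y_n$. Moving $y_n$ within its orbit, we find $x_n$ with
$|E(x_n,y_n)|\ge\frac12M_nZ^*(x_n,y_n)$. Choose admissible $\ve_n$.

Now \eqref{apriori} holds for all $z$, so $\tau_n$ may be taken as large as we please. Since $(\ve_ny_n,y_n)\in\Omega$, \eqref{far} allows us to get
a test sequence with $|E(x_{\tau_n},y)|\simeq Z(x_{\tau_n},y)$, uniformly in $n$.
Again $|h_e(\tau_n,0)|\lesssim1/M_n$, contrary to Step 1. Thus $E^*\le MZ^*$ everywhere, for some constant $M$.

\subsection*{STEP 4: The lower bound}
Suppose that $E^*(x_n,y_n)/Z^*(x_n,y_n)\to0$ with generic $y_n$. Choose $\ve_n$ admissible for all the pairs $(x_n,gy_n)$.
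Let $M_n=M$, and take $\tau_n$ large enough, as in Step 3, for all these pairs. We obtain $|G|$ test sequences, one for each $g$, and they have the same scales.

Say that $g$ is \emph{visible at level} $j\ge1$ if the sequence $(x_n,gy_n)$ has $p^j_e(\infty)\ne0$.
Say that it is visible at level $0$ if that sequence has $\lim_nh_e(0,0)\ne0$.
By assumption, no element is visible at level $0$. On the other hand, along a subsequence some fixed $g$ satisfies $Z(x_n,gy_n)=Z^*(x_n,y_n)$.
By \eqref{size} and Lemma \ref{lem:match}, this $g$ is visible at level $m$.
We reach a contradiction by showing that if some element is visible at level $j\ge1$, then some element is visible at level $j-1$.

Renaming $y_n$, we assume that $e$ is visible at level $j$, and we work at the scale $t_n^j=1$. Then $\kappa_e\ne0$.
By \eqref{nonzero} for $G_0$, there is $u\in G_0$ with $E_0(x^0,uy^0)\ne0$.
Mark with a tilde the objects attached to $(x_n,uy_n)$. With $\zeta=\tau\ve(uy-y)$ we have $x+\tau\ve uy=x_\tau+\zeta$, and hence
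$$
\tilde h_e(\tau,0)=h_u(\tau,\zeta)\,e^{\ip\zeta y}\,\Gamma(\tau)/\tilde\Gamma(\tau).
$$
Let $\tau\le1$. Since $uy-y$ is bounded, both $\zeta$ and $\ip\zeta y$ are $O(\tau)$, by \eqref{geom}. Two applications of Lemma \ref{lem:w} give
$$
|\Gamma(\tau)|\simeq\frac{\omega(x_\tau+\zeta,uy)}{\omega(x,uy)}\simeq|\tilde\Gamma(\tau)|.
$$
We let $n\to\infty$ and then $\tau\to0$. By \eqref{model},
$$
|\tilde p^{\,j}_e(0)|\simeq\big|\kappa_e\,E_0(x^0,uy^0)\,e^{-\ip{x^0}{y^0}}\big|>0.
$$
According to Lemma \ref{lem:match}, $u$ is visible at level $j-1$. This completes the proof of Theorem~\ref{thm:A}. \qed

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

In this section $G$ and $k$ are real, and $w_k$ is locally integrable. The weight of a parabolic subgroup is then locally integrable as well.
Indeed, it is homogeneous, it is invariant under translations along $V_0^\perp$, and it is comparable to $w_k$ near a suitable real point of $V_0^\perp$.

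\subsection*{Positivity}
We continue Dunkl's Gaussian integral formulas analytically in $k$. For the Jacobi heat kernel, analytic continuation of a product formula
was used in \cite{NSS}.

\begin{lemma}\label{lem:pos}
The multiplicity $k$ is nonsingular, and $J>0$ on $\mathbb R^d\times\mathbb R^d$.
\end{lemma}

\begin{proof}
Let $d\mu=c_k^{-1}e^{-|z|^2/2}w_k(z)\,dz$, $\Delta_k=\sum_iT_{e_i}^2$ and $\mathcal L=\Delta_k-z\cdot\nabla$.
For $k\ge0$, real polynomials $p$, and $x,y\in\mathbb R^d$, Dunkl \cite{D1,D2} proved
\begin{align}
\int(e^{-\Delta_k/2}p)^2\,d\mu&=(p(T)p)(0),\label{i1}\\
\int E(z,x)\,p(z)\,d\mu(z)&=e^{|x|^2/2}\,(e^{\Delta_k/2}p)(x),\label{i2}\\
\int E(z,x)E(z,y)\,d\mu(z)&=e^{(|x|^2+|y|^2)/2}\,E(x,y).\label{i3}
\end{align}
For $k\geq1$ and a real invariant polynomial $f$, integration by parts gives
\begin{equation}\label{i4}
\int\min(f,0)\,\mathcal Lf\,d\mu=-\int_{\{f<0\}}|\nabla f|^2\,d\mu.
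\end{equation}

Replace $k$ by $k+\lambda$. For bounded $\lambda$ with $\Re\lambda\ge0$ we have $|w_{k+\lambda}(z)|\lesssim(1+|z|)^Cw_k(z)$.
So both sides of \eqref{i1} and \eqref{i4} are continuous for $\lambda\ge0$ and real analytic for $\lambda>0$.
They agree for large $\lambda$, and therefore for all $\lambda\ge0$.
By \eqref{i1}, no nonzero real homogeneous polynomial of positive degree is annihilated by all Dunkl operators.
Thus $k+\lambda$ is nonsingular for $\lambda\ge0$. In view of \eqref{crude}, the same continuation now applies to \eqref{i2} and \eqref{i3}.
All four identities hold for our $k$.

Let $q\ge0$ be an invariant polynomial. The polynomials
$$
f_t(z)=\big(e^{(1-e^{-2t})\Delta_k/2}q\big)(e^{-t}z),\qquad t\geq 0,
$$
satisfy $\partial_tf_t=\mathcal Lf_t$ and $f_0=q$. By \eqref{i4}, $\int\min(f_t,0)^2d\mu$ is nonincreasing, so $f_t\ge0$.
Hence $e^{\Delta_k/4}$, and with it $e^{\Delta_k/2}$, preserves nonnegativity of invariant polynomials.

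From \eqref{i2} we now get $\int J(z,x)p(z)^2\,d\mu(z)\ge0$ for all real invariant polynomials $p$.
The measure $|J(\cdot,x)|\,d\mu$ has exponential moments, so these $p$ are dense among the real invariant functions in its $L^2$ space.
It follows that $J\ge0$. Finally, averaging shows that \eqref{i3} holds with $J$ in place of $E$.
The integrand is then nonnegative and equals $1$ at $z=0$. Thus $J(x,y)>0$.
\end{proof}

\subsection*{Estimates in the chamber}
Let $g=s_l\cdots s_1$ be a reduced product of simple reflections, and put $g_i=s_i\cdots s_1$. For $x,y\in\mathcal C$,
\begin{equation}\label{word}
d_g(x,y):=\ip x{y-gy}=\sum_{i=1}^l\a_{s_i}(x)\,\a_{s_i}(g_{i-1}y).
\end{equation}
All factors here are nonnegative, because $g_{i-1}^{-1}\a_{s_i}$ is a positive root.

\begin{lemma}\label{lem:ch}
For $x,y\in\mathcal C$ and $g\in G$,
$$
Z^*(x,y)\simeq Z(x,y),\qquad|E(x,gy)|\lesssim\frac{Z(x,y)}{1+d_g(x,y)}.
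$$
\end{lemma}

\begin{proof}
We first show, for arbitrary $x,y$ and $s\in S$, that
\begin{equation}\label{refl}
\omega(x,sy)\lesssim\big(1+|\a_s(x)\a_s(y)|\big)^C\omega(x,y).
\end{equation}
Pair each positive root $\beta$ with the positive root $\beta'=\pm s\beta$, which has the same multiplicity.
Passing from $y$ to $sy$ interchanges $|\beta(y)|$ and $|\beta'(y)|$.
The numbers $|\beta(x)|$ and $|\beta'(x)|$ differ by at most $2|\a_s(x)|$. So either they are within a factor $2$ of each other,
or both are at most $4|\a_s(x)|$. The same alternative holds for $y$.
If the first case occurs for $x$ or for $y$, the contribution of the pair to $\omega$ changes by a bounded factor.
Otherwise all the products involved are at most $16|\a_s(x)\a_s(y)|$. This proves \eqref{refl}.

By \eqref{word} and \eqref{refl}, $\omega(x,gy)\lesssim(1+d_g)^C\omega(x,y)$ for $x,y\in\mathcal C$. The first assertion follows.
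Together with Theorem \ref{thm:A}, this bound also shows that the functions $\phi_g(t)=E(tx,gy)e^{-t\ip xy}$ are $O(\omega(x,y))$ in the complex disc $|t-1|\le1/2$.
By \eqref{ray},
$$
d_g\,\phi_g(1)=-\phi_g'(1)+\sum_sk_s\big(\phi_{sg}(1)-\phi_g(1)\big),
$$
and Cauchy's estimate gives the second assertion.
\end{proof}

\subsection*{Conclusion of the proof}
The bounds for $H_t$ follow from those for $J$, and $J\lesssim Z$ by Lemma \ref{lem:ch}.
Suppose that $J(x_n,y_n)/Z(x_n,y_n)\to0$, with $x_n,y_n\in\mathcal C$ and $y_n$ generic.
The phase $\ve=1$ is admissible. We form a test sequence with $M_n=M$ and with $\tau_n$ as in Step 3 of Section \ref{sec:A}. Let
$$
\Sigma^j(\tau)=\sum_{g\in G}p^j_g(\tau,0).
$$
By Lemma \ref{lem:match}, $\Sigma^1(0)=0$ and $\Sigma^j(\infty)=\Sigma^{j+1}(0)$.
Moreover $\Sigma^m(\infty)=p^m_e(\infty)\ne0$, by \eqref{hb}, \eqref{size} and $Z^*\simeq Z$.
To get a contradiction it suffices to show, at each scale, that $\Sigma(\infty)\ne0$ implies $\Sigma(0)\ne0$.

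Normalize the scale to be $1$. We may assume that each $d_g(x_n+y_n,y_n)$ is bounded or tends to infinity.
In the latter case $p_g(\cdot,0)=0$, by \eqref{size} and Lemma \ref{lem:ch}.
In the former case we use \eqref{word}. If $s_i\notin S_0$, then $\a_{s_i}(x_n+y_n)\to\infty$, and this forces $g_iy_n-g_{i-1}y_n\to0$.
Deleting these letters from the word, we obtain $u\in G_0$ with $gy_n-uy_n\to0$.

The elements $g$ for which such a $u$ exists form a union of cosets $G_0g$. Summing \eqref{model} over these cosets gives
$$
\Sigma(\tau)=\kappa\,J_0(x^0_\tau,y^0)\,e^{-\ip{x^0_\tau}{y^0}}/\Gamma_0(\tau)
$$
for some constant $\kappa$. If $\Sigma(\infty)\ne0$, then $\kappa\ne0$. Since $J_0(x^0,y^0)>0$ by Lemma \ref{lem:pos} for $G_0$, we get $\Sigma(0)\ne0$.
This proves Theorem \ref{thm:B}. \qed

\begin{remark}
The oscillatory Dunkl kernel can be bounded even though $k$ takes negative values.
Consider type $B_n$ with $n\ge3$, and let $k=k_1$ on the roots $\sqrt2e_i$ and $k=k_2>0$ on the roots $e_i\pm e_j$.
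Each $x_iy_i$ is a linear combination of the products $(x_j\pm x_l)(y_j\pm y_l)$. Hence $\omega\lesssim1$ when $-\min(1/2,k_2/n)<k_1<0$.
Such $k$ are nonsingular by Lemma \ref{lem:pos}, and Theorem \ref{thm:A} shows that $E$ is bounded on $\mathbb R^n\times i\mathbb R^n$.
In rank one, the same theorem shows that this fails for every nonsingular $k<0$.
\end{remark}

\end{document}
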